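\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cut}{cut}
\allowdisplaybreaks

\title{The Continuous-Time Joint Replenishment Problem:\\
A Square-Root Approximation Scheme and Its Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that approximates the periodic continuous-time joint replenishment problem within factor $1+\eps$ in time $2^{\tilde O(1/\sqrt\eps)}$ times a polynomial in the input size. The best previous dependence on the accuracy was $2^{\tilde O(1/\eps)}$. We then show that improving the exponent $1/2$ is equivalent to a major advance for satisfiability. A randomized scheme with dependence $2^{O(\eps^{-1/2+\delta})}$ exists for some $\delta>0$ if and only if, for some $\gamma>0$, 3SAT on $N$ clauses has a randomized algorithm with running time $2^{O(N^{1-\gamma})}$. The algorithm and the lower bound also apply when all ordering intervals must be multiples of a fixed base period.
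\end{abstract}

\tableofcontents

\section{Introduction}

The joint replenishment problem asks how to coordinate the orders of several commodities that share a fixed ordering cost. It has been a basic model of inventory theory since the 1960s, and we refer to \citet{MR93} and \citet{KG08} for surveys. Taken alone, each commodity is an Economic Order Quantity (EOQ) model with a closed-form solution. The difficulty comes from the shared cost, which depends on the arithmetic of the ratios between ordering intervals.

Policies within factor $1+\eps$ of the periodic optimum are now known to be computable in time that is polynomial in the input size and exponential in a power of $1/\eps$. This paper is about which power is needed. We begin by defining the model.

\subsection{Model formulation}

\paragraph{The EOQ model.} There are $n$ commodities, and commodity $i$ has positive rational cost parameters $K_i$ and $H_i$. Ordering it at times $0,t,2t,\ldots$ has long-run average cost $C_i(t)=K_i/t+H_it$. This function decreases up to $\tau_i=\sqrt{K_i/H_i}$ and increases afterwards. The next claim says that a choice between two nearby intervals loses only a second-order term.

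\begin{claim}\label{clm:sandwich}
If $0<x\le t\le y$, then $\min\{C_i(x),C_i(y)\}\le\big(1+\frac{(y-x)^2}{4xy}\big)\,C_i(t)$.
\end{claim}
\begin{proof}
Let $\xi\in\{x,y\}$ be random with mean $t$. Then $t\cdot\mathbb E[1/\xi]=\frac{t(x+y-t)}{xy}\le\frac{(x+y)^2}{4xy}$, so $\mathbb E[C_i(\xi)]$ is at most the right-hand side.
\end{proof}

\paragraph{The joint replenishment problem.} For a finite set $R$ of positive reals, let $\bbN R$ be the set of positive integer multiples of its elements, and let $D(R)=\lim_{x\to\infty}|\bbN R\cap[0,x]|/x$ be their density. Given a rational joint ordering cost $K_0>0$, the cost of a policy $T=(T_1,\ldots,T_n)$ is
\[ F(T)=K_0\cdot D(\{T_1,\ldots,T_n\})+\sum_{i\in[n]}C_i(T_i). \]
Each $T_i$ must belong to a set $\cB$ of admissible intervals. In the classical \emph{variable-base} model, $\cB=(0,\infty)$. In the \emph{fixed-base} model, $\cB=\beta\bbN$ for a given rational $\beta>0$. We write $\opt$ for the infimum of $F$ and $|\cI|$ for the binary length of the input. Algorithms output rational intervals.

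\paragraph{Heights and the joint ordering term.} The \emph{height} of a positive rational $a/b$ in lowest terms is $h(a/b)=ab$. Irrational numbers have infinite height. Note that $h(x)=h(1/x)$ and $h(xy)\le h(x)h(y)$. With $\lcm=\infty$ when there is no common multiple,
\begin{equation}\label{eq:lcm}
\lcm(r,r')=\sqrt{h(r/r')\cdot rr'}
\qquad\text{and}\qquad
D(R)=\sum_{\emptyset\ne P\subseteq R}\frac{(-1)^{|P|+1}}{\lcm(P)} .
\end{equation}
The second identity is inclusion--exclusion. The same argument shows that every Boolean combination of sets of multiples has a density.

\subsection{Known results and open questions}

\paragraph{Power-of-2 policies.} The classical algorithms round a convex relaxation so that all ratios between intervals are powers of $2$ \citep{R85,JMM85,MR93}. They run in polynomial time and attain factors of about $1.02$ and $1.06$ in the variable-base and fixed-base models, respectively.

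\paragraph{Approximation schemes.} \citet{S25a} introduced pairwise alignment and obtained the first efficient polynomial-time approximation scheme. Its running time is $2^{\tilde O(1/\eps^3)}n^{O(1)}$, and the concluding remarks of that paper reduce the exponent to $\tilde O(1/\eps^2)$. The follow-up work \citep{S25b} reaches $2^{\tilde O(1/\eps)}n^{O(1)}$; see also the account in \citet[Section~1.2]{S25c}. To our knowledge, this is the best bound to date. Non-periodic policies, studied by \citet{S25c}, form a different problem that we do not consider.

\paragraph{Intractability results.} \citet{ST20} related the problem to integer factorization. Strong NP-hardness was proved by \citet{CY18} for the fixed-base model and by \citet{TY20} for the variable-base model. These results concern exact optimization, and the optimal cost is a number whose denominator can be exponentially large. They do not indicate what the exponent should be, which leaves the following question.
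\begin{quote}
\emph{What is the infimum of the constants $c$ for which a $(1+\eps)$-approximate policy can be computed in time $2^{O(\eps^{-c})}\cdot|\cI|^{O(1)}$?}
\end{quote}

\subsection{Main results}

Our first result shows that $c\le1/2$.

\begin{theorem}\label{thm:alg}
For every $\eps\in(0,\frac14]$, in both models, a policy of cost at most $(1+\eps)\cdot\opt$ can be computed deterministically in time
$2^{O(\eps^{-1/2}\log(1/\eps)\log\log(1/\eps))}\cdot|\cI|^{O(1)}$.
\end{theorem}

\paragraph{Optimality of the exponent.} The second result shows that any smaller exponent would have a strong consequence for satisfiability.

\begin{theorem}\label{thm:lower}
Let $\delta\in(0,\frac12)$. If either model has a $(1+\eps)$-approximation scheme with running time $2^{O(\eps^{-1/2+\delta})}\cdot|\cI|^{O(1)}$, then 3SAT on $N$ clauses can be decided in time $2^{O(N^{1-\delta})}$. The latter algorithm is randomized only if the scheme is. In addition, neither model has a fully polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$.
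\end{theorem}

Thus $c=1/2$, provided that 3SAT requires time $2^{N^{1-o(1)}}$. Such lower bounds have usually been stated under the stronger Exponential Time Hypothesis \citep{IPZ01}. That hypothesis was recently reported to be false (\citealp{O26}; see \citealp{B26} for a proposed replacement), and we do not assume it. Our third result shows that, for randomized algorithms, the assumption we do make is also necessary.

\begin{theorem}\label{thm:converse}
Suppose that, for some $\gamma>0$, 3SAT on $N$ clauses has a bounded-error randomized algorithm with running time $2^{O(N^{1-\gamma})}$. Then, for some $\delta>0$, the variable-base model has a bounded-error randomized $(1+\eps)$-approximation scheme with running time $2^{O(\eps^{-1/2+\delta})}\cdot|\cI|^{O(1)}$.
\end{theorem}

\paragraph{Relation to earlier techniques.} Representatives, the alignment graph, and the idea of guessing a spanning forest of that graph are due to \citet{S25a}. The enumeration in Section~\ref{sec:guess} is a version of his method. Our speedup comes from showing that about $\eps^{-1/2}$ representatives suffice.

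In the lower bound, products of primes as intervals go back to \citet{CY18}, and confining intervals to narrow windows around integers goes back to \citet{TY20}. Near-linear PCPs were used for lower bounds on approximation schemes by \citet{M07}. The main new difficulty is that our windows are almost as wide as the gaps between them, so a policy has much freedom to create unintended alignments. Their total value is a GCD sum in the sense of \citet{G49}. The general bounds on such sums and their spectral norms \citep{ABS15,BS15,LR17} are at least linear in the number of points. We need a power saving, which we prove for suitably spread points by counting closed walks.

\paragraph{Outline.} Section~\ref{sec:alg} presents the algorithm and Section~\ref{sec:analysis} analyzes it. Sections~\ref{sec:lower} and~\ref{sec:converse} prove Theorems~\ref{thm:lower} and~\ref{thm:converse}. Three supporting proofs are deferred to Section~\ref{sec:proofs}.

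\section{Algorithmic Overview: Sparse Representatives}\label{sec:alg}

\subsection{Normalization}\label{sec:norm}

Power-of-2 policies estimate $\opt$ within a factor of $2$ in polynomial time. By rescaling time and cost, we may therefore assume that
\[ K_0=1\qquad\text{and}\qquad \tfrac14\le\opt\le\tfrac12 . \]
Let $s$ be an integer larger than a suitable constant. We will find a policy of cost $\opt+O(1/s^2)$, so that some $s=\Theta(\eps^{-1/2})$ gives Theorem~\ref{thm:alg}.

For a nonempty finite set $R\subseteq\cB$ of \emph{representatives}, define
\[ \hat F(R)=D(R)+\sum_{i\in[n]}\min_{t\in\bbN R}C_i(t). \]
Giving every commodity its best interval in $\bbN R$ yields a policy of cost at most $\hat F(R)$. In the fixed-base model with $\beta>s^2$, we have $\hat F(\{\beta\})\le\opt+1/s^2$ and are done. We assume from now on that $\beta\le s^2$.

\subsection{High-level plan}

The algorithm rests on the following structural result, proved in Sections~\ref{sec:two} and~\ref{sec:thin}.

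\begin{lemma}\label{lem:sparse}
There is a set $R^*\subseteq\cB\cap[1,s^3]$ with $\hat F(R^*)\le\opt+O(1/s^2)$ such that, for every $x\ge1$,
\[ |R^*\cap[x,2x)|=O\big(\min\{s,(x\log s)^{1/3}\}\big). \]
\end{lemma}

Sum this bound over powers of two. The ranges with $x\le s^3/\log s$ contribute $O(s)$ in total, and each of the other $O(\log\log s)$ ranges contributes $O(s)$. Hence $|R^*|\le k$ for an explicit $k=O(s\log\log s)$. It remains to guess $R^*$ approximately, using $O(\log s)$ bits per element.

\subsection{Guessing the alignment}\label{sec:guess}

Let $\Psi=s^{12}$. A \emph{description} is a rooted forest on at most $k$ vertices. Each edge is labeled by a fraction of height at most $\Psi$, and each tree is labeled by a multiple $\mu$ of $1/s^2$ in $[1,s^3]$.

Read each edge label as the ratio of a child to its parent. A tree then determines a set of numbers up to scaling. Let $P^\circ$ be the scaling that consists of integers with greatest common divisor $1$, and let $\hat g$ be the smallest admissible number that is at least $\mu/\min P^\circ$. The tree \emph{contributes} the set $\hat gP^\circ\subseteq\cB$. The \emph{candidate} of a description is the union of the sets contributed by its trees. The next lemma is proved in Section~\ref{sec:align}.

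\begin{lemma}\label{lem:candidate}
Some candidate $\hat R$ has $\hat F(\hat R)\le\opt+O(1/s^2)$.
\end{lemma}

\subsection{The final policy}

We evaluate $\hat F$ on every nonempty candidate and return the policy of the best one. Each vertex of a description has $s^{O(1)}$ choices of parent and label, so there are $2^{O(k\log s)}$ candidates. Their elements are rationals of length polynomial in $s$ and $|\cI|$.

The density of a candidate is computed exactly from~\eqref{eq:lcm}, with at most $2^k$ terms. The best multiple of a representative $r$ for commodity $i$ is $\max\{1,\lfloor\tau_i/r\rfloor\}\cdot r$ or $(\lfloor\tau_i/r\rfloor+1)\cdot r$, and is found by an integer square root. The total time is $2^{O(s\log s\log\log s)}\cdot|\cI|^{O(1)}$. Theorem~\ref{thm:alg} therefore follows from Lemma~\ref{lem:candidate}.

\section{Analysis}\label{sec:analysis}

\subsection{Two representatives per segment}\label{sec:two}

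Fix a policy $T^*$ with $F(T^*)\le\opt+1/s^2\le1$. Since $1/T_i^*\le F(T^*)$, all its intervals are at least $1$. Partition $[1,s^3)$ into \emph{segments} at the powers of $1+1/s$. Let $R_0$ consist of:
\begin{itemize}
\item the smallest and the largest interval of $T^*$ in each segment that contains one;
\item the smallest admissible number $r^\circ\ge s^2$, which is at most $2s^2$.
\end{itemize}
Then $R_0\subseteq\cB\cap[1,s^3]$, and $R_0$ has $O(s)$ elements in every range $[x,2x)$. Also, $D(R_0)\le D(\{T_1^*,\ldots,T_n^*\})+1/s^2$.

If $T_i^*<s^3$, then $T_i^*$ lies between the two representatives of its segment. Otherwise, it lies between two consecutive positive multiples of $r^\circ$. In both cases, these two numbers have ratio $1+O(1/s)$, so by Claim~\ref{clm:sandwich} one of them costs at most $(1+O(1/s^2))\,C_i(T_i^*)$. It follows that $\hat F(R_0)\le\opt+O(1/s^2)\le1$.

\subsection{Removing crowded representatives}\label{sec:thin}

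Let $R^*$ minimize $\hat F$ over the nonempty subsets of $R_0$, with the fewest elements among all minimizers. In particular, no element of $R^*$ is a multiple of another. To prove Lemma~\ref{lem:sparse}, it remains to show that $|R^*\cap[x,2x)|=O((x\log s)^{1/3})$.

\paragraph{Savings from a removal.} Fix $r\in R^*$. For another element $r'$ with $r/r'=a/b$ in lowest terms, we have $b\ge2$, and $jr$ is a multiple of $r'$ exactly when $b\mid j$. Choose one prime factor of each such $b$. If $j$ is divisible by none of these $O(s\log s)$ primes, then $jr$ is a multiple of no other representative. By Mertens' theorem, such integers $j$ have density $\Omega(1/\log s)$. Removing $r$ therefore lowers $D$ by $\Omega(1/(r\log s))$.

\paragraph{Cost of a removal.} Let $r_1<\cdots<r_p$ be the elements of $R^*\cap[x,2x)$. Assign every commodity to one representative that divides its best interval, and let $W_j$ be the total cost of the commodities assigned to $r_j$. For $1<j<p$, put $g_j=(r_{j+1}-r_{j-1})/x$. An interval $ar_j$ lies between $ar_{j-1}$ and $ar_{j+1}$. By Claim~\ref{clm:sandwich}, removing $r_j$ raises the commodity costs by at most $W_jg_j^2/4$.

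Since $R^*$ is a minimizer, $W_jg_j^2=\Omega(1/(x\log s))$ for $1<j<p$. Moreover, $\sum W_j\le1$ and $\sum g_j\le2$. H\"older's inequality gives
\[ (p-2)\cdot\Omega\big((x\log s)^{-1/3}\big)\le\sum_{1<j<p}W_j^{1/3}g_j^{2/3}\le2^{2/3}, \]
which completes the proof of Lemma~\ref{lem:sparse}.

\subsection{Cost analysis: Alignment}\label{sec:align}

\paragraph{Accounting for joint orders.} For $r,r'\in R^*$, let $\omega(r,r')$ be the density of the multiples of $r$ whose smallest divisor in $R^*$ is $r'$. This is zero when $r'>r$, and
\begin{equation}\label{eq:omega}
\sum_{r'}\omega(r,r')=\frac1r,\qquad\sum_r\omega(r,r)=D(R^*).
\end{equation}
For any $P\subseteq R^*$, classifying the points of $\bbN P$ by their smallest divisor in $R^*$ gives
\begin{equation}\label{eq:part}
D(P)\le\sum_{r\in P}\Big(\omega(r,r)+\sum_{r'\notin P}\omega(r,r')\Big).
\end{equation}
The \emph{alignment graph} joins distinct $r,r'\in R^*$ when $h(r/r')\le\Psi$. For distinct nonadjacent elements, \eqref{eq:lcm} gives $\omega(r,r')\le1/\lcm(r,r')\le s^{-6}$. As $k\le s^2$,
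\begin{equation}\label{eq:nonedges}
\sum_{r\ne r'\text{ nonadjacent}}\omega(r,r')\le1/s^2 .
\end{equation}

\paragraph{Proof of Lemma~\ref{lem:candidate}.} For each connected component $P$ of the alignment graph, take a spanning tree with the true ratios as edge labels. Let $\mu$ be $\min P$ rounded down to a multiple of $1/s^2$.

Write $P=gP^\circ$. The number $g$ is admissible, since a greatest common divisor of multiples of $\beta$ is a multiple of $\beta$. It follows that $\mu/\min P^\circ\le\hat g\le g$. The tree therefore contributes $P$ scaled by a factor in $[(1+s^{-2})^{-1},1]$. Such a scaling raises $D(P)$, and the cost of any commodity using a multiple of an element of $P$, by a factor of at most $1+s^{-2}$.

By \eqref{eq:omega}--\eqref{eq:nonedges}, $\sum_PD(P)\le D(R^*)+1/s^2$. Since $D$ is subadditive, the resulting candidate has $\hat F(\hat R)\le(1+s^{-2})(\hat F(R^*)+s^{-2})$. \qed

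\section{The Lower Bound}\label{sec:lower}

We encode a graph labeling problem with one commodity per vertex. Commodity $v$ is kept near an integer $y_v$, and its relative offset from $y_v$ serves as its label. Adjacent vertices share a noticeable fraction of their orders exactly when their offsets agree. The integers have size about $n$, so the offsets have size about $1/n$. As EOQ costs are quadratic near their minimum, accuracy about $1/n^2$ will suffice to read off the labels.

\subsection{The labeling problem}

Consider a graph in which some vertices are \emph{pinned} to labels in $[L]$. A \emph{labeling} $\lambda$ gives every vertex a label in $[L]$ and respects the pins. Let $\cut(\lambda)$ be the number of edges whose endpoints get different labels. This is a form of multiway cut \citep{D94}. The following consequence of the PCP theorem is derived in Section~\ref{sec:pf-label}.

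\begin{lemma}\label{lem:label}
There are constants $L,\Delta,\gamma_0>0$ and a polynomial-time algorithm with the following property. Given a 3CNF formula $\varphi$ with $N$ clauses, it outputs an integer $c^*$ and a pinned bipartite graph $G_0=(V_0,E_0)$ with all degrees in $[1,\Delta]$ and $N\le|E_0|\le N\log^{O(1)}N$. If $\varphi$ is satisfiable, some labeling has $\cut(\lambda)\le c^*$. Otherwise, every labeling has $\cut(\lambda)\ge c^*+\gamma_0|E_0|$.
\end{lemma}

\paragraph{Subdivision.} Fix an integer constant $d\ge6$ and let $m=d^2$. Replace every edge $e=uv$, with $u$ on the left side and $v$ on the right, by a path $u,(e,0),\ldots,(e,m),v$ with unpinned inner vertices. The resulting graph $G=(V,E)$ is triangle-free and has the same minimum cut value as $G_0$. Let $n=|V|=\Theta(|E_0|)$.

The \emph{support} of $u\in V_0$ is $\{u\}$, and that of $(e,j)$ is the set of endpoints of $e$. A pair of distinct vertices is \emph{local} if their supports intersect. Every edge of $G$ is a local pair, and there are $O(n)$ local pairs.

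\paragraph{Parameters.} Asymptotic notation in this section refers to $N\to\infty$ with $d$ fixed. Set
\[ Q=\lceil n^{1/(m-5d)}\rceil,\qquad X=Q^{m+\Delta},\qquad Z=Q^{4d},\qquad \rho=\frac1{XQ^5},\qquad\sigma=\frac\rho Q . \]

\subsection{Placing the vertices}

Given integers $(y_v)_{v\in V}$ and an interval $T_v$, define the \emph{offset} $\theta_v$ by $T_v=y_v(1+\theta_v)$. A family $(T_v)_{v\in V'}$ with $V'\subseteq V$ is \emph{close} if $|\theta_v|\le\rho$ for all $v\in V'$. The next lemma is proved in Section~\ref{sec:pf-embed}.

\begin{lemma}\label{lem:embed}
In deterministic polynomial time, we can compute integers $y_v\in[X,(1+o(1))X]$ with the following properties.
\begin{enumerate}
\item Adjacent vertices have $h(y_u/y_v)=(1+o(1))Q^2$. Local nonadjacent pairs have $h(y_u/y_v)\ge Q^4$.
\item In every close family, at most $n/Q^2$ nonlocal pairs have $h(T_u/T_v)\le Z$.
\item In every close family, for all reals $c>0$ and $Y\ge1$, only $O(1+Y/Z)$ vertices have $h(T_v/c)\le Y$.
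\end{enumerate}
\end{lemma}

\subsection{Cost analysis: Joint orders}

We first show that property~3 makes all alignments of large height negligible. This is the main step of the proof.

\begin{lemma}\label{lem:walks}
In every close family, the sum of $h(T_u/T_v)^{-1/2}$ over the pairs with $h(T_u/T_v)>Z$ is $O(n/Q^3)$.
\end{lemma}
\begin{proof}
Pairs of height above $Q^{2m}$ contribute at most $n^2Q^{-m}\le nQ^{-5d}$. For the others, define a symmetric matrix $A$ on $V'$ by
\[ A_{vw}=h(T_w/T_v)^{-1/2}\quad\text{if }Z<h(T_w/T_v)\le Q^{2m}, \]
and $A_{vw}=0$ otherwise. Then $\sum_{v,w}A_{vw}\le n\|A\|\le n(\operatorname{tr}A^{2m})^{1/(2m)}$, where $\|A\|$ is the spectral norm.

\emph{Reweighting closed walks.} Fix $u\in V'$ and put $\Phi(v)=h(T_v/T_u)$. Every vertex reachable from $u$ in at most $2m$ steps along positive entries has $\Phi(v)\le Q^{4m^2}$. We claim that every such $v$ satisfies
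\begin{equation}\label{eq:row}
\sum_{w:\,A_{vw}>0}A_{vw}\Big(\frac{\Phi(v)}{\Phi(w)}\Big)^{1/2-1/d}\le Q^{-4+o(1)} .
\end{equation}
Along a closed walk, the factors $\Phi(v)/\Phi(w)$ multiply to $1$. Thus \eqref{eq:row} implies $(A^{2m})_{uu}\le(Q^{-4+o(1)})^{2m}$. Since $n^{1/(2m)}\le Q^{1/2}$, we get $\|A\|\le Q^{-7/2+o(1)}$, and the lemma follows.

\emph{A single step.} Write $T_v/T_u=\alpha/\alpha'$ and $T_w/T_v=a/b$ in lowest terms. Let $g=\gcd(a,\alpha')$ and $g'=\gcd(b,\alpha)$, and write $a=ga'$ and $b=g'b'$. Then
\[ \frac{T_w}{T_u}=\frac{(\alpha/g')\,a'}{(\alpha'/g)\,b'} \]
is in lowest terms. With $h'=a'b'$, we obtain $\Phi(v)/\Phi(w)=gg'/h'=ab/h'^2$. As $ab>Z$, the term of $w$ in \eqref{eq:row} is
\[ (ab)^{-1/d}\,h'^{\,2/d-1}\le Q^{-4}\,h'^{\,2/d-1}. \]

\emph{Summing over $w$.} The product $gg'$ divides $\Phi(v)=\alpha\alpha'$ and determines $g$ and $g'$. By the divisor bound, there are $Q^{o(1)}$ possible pairs $(g,g')$. Fix one, and let $c=T_vg/g'$. Then $T_w/c=a'/b'$ has height $h'$.

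For each power of two $Y\le2Q^{2m}$, property~3 allows $O(1+Y/Z)$ vertices $w$ with $h'\in(Y/2,Y]$. Each has $h'^{\,2/d}\le Q^{4m/d}=Z$, and hence $h'^{\,2/d-1}\le\min\{1,2Z/Y\}$. Their total contribution to \eqref{eq:row} is therefore $O(Q^{-4})$. Summing over the $O(\log Q)$ values of $Y$ and over $(g,g')$ proves \eqref{eq:row}.
\end{proof}

Call an edge $uv$ of $G$ with $u,v\in V'$ \emph{matched} if $\theta_u=\theta_v$. Let $\nu(T)$ be the number of matched edges.

\begin{lemma}\label{lem:density}
Uniformly over all close families,
\[ X\cdot D(\{T_v:v\in V'\})=\sum_{v\in V'}\frac X{y_v}-\frac{\nu(T)}Q+o\Big(\frac nQ\Big). \]
\end{lemma}
\begin{proof}
Put $J_{uv}=X/\lcm(T_u,T_v)$, which by \eqref{eq:lcm} equals $(1+o(1))\,h(T_u/T_v)^{-1/2}$. By property~1, a matched edge has $J_{uv}=(1+o(1))/Q$. We show that all other pairs have total $J_{uv}$ equal to $O(n/Q^2)$.

Suppose that $\theta_u\ne\theta_v$ and $T_u/T_v=a/b$. Then $ay_v-by_u$ is a nonzero integer, so
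\[ 1\le|ay_v-by_u|=|by_u\theta_u-ay_v\theta_v|\le2X\rho(a+b). \]
Hence $ab\ge a+b-1\ge Q^4$. Together with property~1, this shows that every local pair other than a matched edge has height at least $Q^4$. These pairs contribute $O(n/Q^2)$. So do the nonlocal pairs, by property~2 and Lemma~\ref{lem:walks}.

Next, $\sum_vX/T_v=\sum_vX/y_v+O(n\rho)$. The Bonferroni inequality $XD\ge\sum_vX/T_v-\sum_{u<v}J_{uv}$ now gives the lower bound.

For the upper bound, order $V'$ and count each order time at the first vertex whose interval divides it. Let $\Gamma(v)$ be the set of earlier neighbors of $v$ in $V'$. Applying the Bonferroni inequality to the multiples of $T_v$ shared with $\Gamma(v)$ gives
\[ XD\le\sum_v\Big(\frac X{T_v}-\sum_{u\in\Gamma(v)}J_{uv}+\sum_{\{u,u'\}\subseteq\Gamma(v)}J_{uu'}\Big). \]
Each pair $\{u,u'\}$ in the last sum is nonadjacent and occurs at most $\Delta$ times. These terms total $O(n/Q^2)$, which proves the upper bound.
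\end{proof}

\subsection{The instance}

Let $K_0=X$. In the fixed-base model, let $\beta=\sigma$. For a vertex $v$ pinned to label $j$, set $\tau_v=y_v(1+j\sigma)$ and $r_v=\sigma/4$. For an unpinned vertex, set $\tau_v=y_v$ and $r_v=\rho$. With $w_v=4/r_v^2$, commodity $v$ has $K_v=w_v\tau_v$ and $H_v=w_v/\tau_v$, so that
\begin{equation}\label{eq:excess}
C_v(t)=2w_v+w_v\frac{(t-\tau_v)^2}{t\tau_v}.
\end{equation}
The instance has length $O(n\log n)$. Define $F_0=\sum_v(2w_v+X/y_v)-|E|/Q$, and note that $F_0=O(n/\sigma^2)$.

\begin{lemma}\label{lem:equiv}
For every labeling $\lambda$, there is an admissible policy of cost at most $F_0+\cut(\lambda)/Q+o(n/Q)$. Conversely, from any policy $T$ we can compute in polynomial time a labeling $\lambda_T$ with $F(T)\ge F_0+\cut(\lambda_T)/Q-o(n/Q)$.
\end{lemma}
\begin{proof}
Given $\lambda$, let $T_v=y_v(1+\lambda(v)\sigma)$. These intervals are multiples of $\sigma$, since $1/\sigma$ is an integer. They form a close family with $\nu(T)=|E|-\cut(\lambda)$. The second term of \eqref{eq:excess} is zero for pinned vertices and at most $4L^2/Q^2$ for the others. Lemma~\ref{lem:density} gives the first statement.

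Now let $T$ be arbitrary, and let $V'=\{v:|T_v-\tau_v|\le r_v\tau_v\}$. The restriction $T'$ of $T$ to $V'$ is close. For $v\notin V'$, the monotonicity of $C_v$ on each side of $\tau_v$ gives $C_v(T_v)\ge2w_v+2\ge2w_v+X/y_v$. Dropping intervals can only lower $D$, so Lemma~\ref{lem:density} yields
\[ F(T)\ge\sum_{v\in V}\Big(2w_v+\frac X{y_v}\Big)-\frac{\nu(T')}Q-o\Big(\frac nQ\Big). \]
Let $\lambda_T$ respect the pins, and give every other vertex the smallest $j\in[L]$ that minimizes $|\theta_v-j\sigma|$. A vertex of $V'$ pinned to $j$ has $|\theta_v-j\sigma|<\sigma/2$, so the same rule would give it its pinned label. Matched edges are therefore uncut, and $\nu(T')\le|E|-\cut(\lambda_T)$.
\end{proof}

\paragraph{Putting it all together.} Set $\eps=\sigma^2/Q^2$, so that $\eps\cdot\opt=O(n/Q^2)$, and let $T$ be a $(1+\eps)$-approximate policy. If $\varphi$ is satisfiable, Lemma~\ref{lem:equiv} gives $\cut(\lambda_T)\le c^*+o(n)$. Otherwise, $\cut(\lambda_T)\ge c^*+\gamma_0|E_0|$. Since $n=\Theta(|E_0|)$, computing $\cut(\lambda_T)$ decides $\varphi$ for all large $N$.

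The accuracy satisfies
\[ \eps^{-1/2}=Q^{m+\Delta+7}=O\big(n^{(d^2+\Delta+7)/(d^2-5d)}\big). \]
Thus $1/\eps$ is polynomial in $N$, which proves the last statement of Theorem~\ref{thm:lower}. For the first, choose $d$ so large that $\eps^{-1/2}=O(n^{1+\delta})$. Then
\[ \eps^{-1/2+\delta}=O\big(n^{(1+\delta)(1-2\delta)}\big)=O(N^{1-\delta}), \]
because $n\le N\log^{O(1)}N$. \qed

\section{The Converse}\label{sec:converse}

We return to the variable-base model and the notation of Sections~\ref{sec:alg} and~\ref{sec:analysis}. Let $\delta\in(0,1/5)$ be a small rational constant. The notation $\tilde O$ hides powers of $\log s$, and the constants in $O(\delta)$ are absolute.

Call $r\in R^*$ \emph{low} if $r<s^{3-3\delta}$, and \emph{high} otherwise. By Lemma~\ref{lem:sparse},
\begin{equation}\label{eq:lowhigh}
\#\{\text{low }r\}=\tilde O(s^{1-\delta})\qquad\text{and}\qquad\sum_{\text{high }r}\frac1r=\tilde O(s^{-2+2\delta}).
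\end{equation}
The low representatives are few enough to enumerate. The high ones generate so few orders that a rough estimate of their density suffices. This lets us search for them with a formula of size $s^{1+O(\delta)}$.

\subsection{Grouping the commodities}

Set aside the commodities with $\tau_i>s^3$. Adding the representative $s^2$ costs $1/s^2$, and by Claim~\ref{clm:sandwich} it serves each of them within factor $1+O(1/s^2)$ of $C_i(\tau_i)$. Let $\opt'$ be $\opt$ minus the sum of these values $C_i(\tau_i)$. It suffices to serve the remaining commodities at total cost $\opt'+O(s^{-2}\log s)$. The next lemma is proved in Section~\ref{sec:pf-group}.

\begin{lemma}\label{lem:group}
In polynomial time, we can partition the remaining commodities into $O(s\log s)$ groups with the following property. Each group can be given one interval in $\bbN R^*\cap[1,2s^3]$ so that $D(R^*)$ plus the cost of all groups is at most $\opt'+O(s^{-2}\log s)$.
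\end{lemma}

A group acts as a single commodity whose two parameters are the sums of those of its members. By the lemma, these sums are at most $2s^3$. We round them up to multiples of $s^{-10}$. This adds $O(1/s^2)$ to the total cost of any choice of intervals in $[\frac12,2s^3]$.

\subsection{Short encodings of representatives}

\paragraph{Lists and words.} A \emph{list} is the collection of sets $\hat B$ contributed by the trees of a description in Section~\ref{sec:guess}. Here we limit the number of vertices to the bound $\tilde O(s^{1-\delta})$ in \eqref{eq:lowhigh}, and require all elements to lie in $[1,s^3]$. There are $2^{\tilde O(s^{1-\delta})}$ lists. The \emph{generators} of a list are its elements and the integers $1,\ldots,\Psi$. A \emph{word} is a quotient of two products of at most $\ell=\lceil5s^{3\delta}\rceil$ generators each.

\paragraph{Configurations.} A \emph{configuration} for a list consists of a word $\lambda_{\hat B}$ for each set $\hat B$, and a sequence of at most $k$ words $x_1,x_2,\ldots$, each of value at least $s^{3-3\delta}/4$. Its \emph{elements} are the members of the sets $\lambda_{\hat B}\hat B$, followed by $x_1,x_2,\ldots$ in order.

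Say that a positive integer $j$ is \emph{covered for $x_i$} if there are an element $y$ preceding $x_i$ and integers $a,b\in[\Psi]$ such that $bx_i=ay$ and $b\mid j$. Let $f_i$ be the density of the integers that are not covered for $x_i$. The \emph{value} of the configuration is
\[ \sum_{\hat B}\frac{D(\hat B)}{\lambda_{\hat B}}+\sum_i\frac{f_i}{x_i}. \]
If $j$ is covered for $x_i$, then $jx_i$ is a multiple of a preceding element. The value is therefore an upper bound on the density $D$ of the set of elements.

\begin{lemma}\label{lem:config}
Some list has a configuration of value at most $D(R^*)+O(1/s^2)$ whose elements are those of $R^*$, each scaled by a factor in $[(1+s^{-2})^{-1},1]$.
\end{lemma}
\begin{proof}
Call the connected components of the alignment graph induced on the low representatives \emph{blocks}. Let the list consist of the blocks $B$, each rescaled to $\hat B$ as in Section~\ref{sec:align}.

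\emph{Clustering.} Contract each block in the alignment graph. Give every remaining edge $rr'$, where $r>r'$, the weight $\omega(r,r')$. Here $r$ is high, so by \eqref{eq:omega} and \eqref{eq:lowhigh} the total weight is $W=\tilde O(s^{-2+2\delta})$.

We partition this graph by ball growing \citep{A85}. Let $\eta=s^{-5\delta/2}$. Grow a breadth-first ball from any remaining vertex until the weight leaving it is at most $\eta\cdot(W/k+\text{weight inside it})$. Remove the ball as a \emph{cluster}, and repeat. Each growth step multiplies the quantity in parentheses by more than $1+\eta$, so every cluster has radius $O(\eta^{-1}\log k)\le s^{3\delta}$. The weight between clusters is at most $2\eta W\le1/s^2$.

\emph{Encoding.} In each cluster, choose a representative belonging to its center. Scale the whole cluster so that this representative is rounded down to a multiple of $1/s^2$. Any other representative in the cluster is reached along at most $s^{3\delta}$ edges. Traversing an edge multiplies by a ratio of integers in $[\Psi]$, and crossing a block multiplies by a ratio of two elements of $\hat B$. Hence all scaled representatives are words, and so are the factors $\lambda_{\hat B}$ that map $\hat B$ to the scaled block. Let $x_1,x_2,\ldots$ be the scaled high representatives, in their original increasing order.

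\emph{Value.} Let $x_i$ come from $r$. Suppose that the smallest divisor of $jr$ in $R^*$ is a neighbor of $r$ in the same cluster. Their ratio is unchanged by scaling, so $j$ is covered for $x_i$. Thus $f_i/r$ is at most $\omega(r,r)$ plus the terms $\omega(r,r')$ with $r'\neq r$ nonadjacent to $r$ or in another cluster.

For a block $B$, apply \eqref{eq:part}. Any $r'\notin B$ with $\omega(r,r')>0$ for some $r\in B$ is low, and hence nonadjacent to $r$. Adding these bounds and using \eqref{eq:omega} and \eqref{eq:nonedges} gives $D(R^*)+2/s^2$. Scaling increases this by a factor of at most $1+s^{-2}$.
\end{proof}

\subsection{Evaluating configurations}

\paragraph{Sampling.} Let $\Lambda=\lcm(1,\ldots,\Psi)$ and $M=\lceil s^{10\delta}\rceil$. For each $i\in[k]$, draw $M$ independent uniform integers $j\in[\Lambda]$, and store only $\gcd(j,\Lambda)$. This number determines whether $j$ is covered. Its expected logarithm is $\sum_{p^e\le\Psi}(\log p)/p^e=O(\log s)$. By Markov's inequality, with probability at least $0.99$, the stored samples have total length $O(kM\log s)$. If they are longer, we abort.

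For a fixed list and configuration, let $\tilde f_i$ be the fraction of the $M$ samples for $i$ that are not covered for $x_i$. The sum $\sum_i\tilde f_i/x_i$ has at most $kM$ independent terms, each in $[0,4s^{-3+3\delta}/M]$. Hoeffding's inequality gives
\[ \Pr\Big[\Big|\sum_i\frac{\tilde f_i-f_i}{x_i}\Big|>\frac1{s^2}\Big]\le2\exp\Big(-\frac{Ms^{2-6\delta}}{8k}\Big)\le2\exp\big(-s^{1+4\delta}/\log s\big). \]
There are $2^{O(k\ell\log s)}=2^{\tilde O(s^{1+3\delta})}$ pairs of a list and a configuration. With probability $1-o(1)$, the error is therefore at most $1/s^2$ for all of them at once.

\paragraph{Testing equalities.} Fix a list. Its elements may have long binary expansions, so we test the equalities $bx_i=ay$ modulo a prime. There are $2^{O(\ell\log s)}$ possible equalities. After clearing denominators, each says that a certain integer of $s^{O(1)}$ bits is zero. Hence some prime $p$ of $O(\ell\log s)$ bits divides none of the nonzero integers among these, and no numerator or denominator of a generator. We find $p$ by exhaustive search in time $2^{O(\ell\log s)}$. Each equality then holds if and only if it holds modulo $p$.

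We tabulate the elements of the list modulo $p$. We also tabulate these elements and the densities $D(\hat B)$, computed from \eqref{eq:lcm}, to relative error $s^{-5}$. Any word can then be evaluated modulo $p$, and numerically to relative error $s^{-4}$, in time $s^{O(\delta)}$.

\paragraph{The verifier.} Fix also a threshold $\Theta\in[0,1]$ that is a multiple of $1/s^2$. A \emph{witness} consists of:
\begin{itemize}
\item a configuration;
\item for some of the samples, a triple $(y,a,b)$ certifying that the sample is covered;
\item for each group, an element and a positive integer multiplier of at most $2s^3$.
\end{itemize}
The verifier checks the certificates, and checks numerically that every $x_i$ is at least about $s^{3-3\delta}/2$. It then adds the cost of the groups to the value of the configuration, with $f_i$ replaced by the fraction of uncertified samples. Each summand is evaluated numerically and rounded up to a multiple of $s^{-5}$. The verifier accepts if the total is at most $\Theta$. Its input length and its running time on a random-access machine are $s^{1+O(\delta)}$.

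When the sampling succeeds, every accepted witness serves the groups at total cost at most $\Theta+O(1/s^2)$, including joint orders. By Lemmas~\ref{lem:group} and~\ref{lem:config}, some list has an accepted witness with $\Theta\le\opt'+O(s^{-2}\log s)$.

\paragraph{Putting it all together.} A nondeterministic random-access computation of $t$ bit operations can be encoded, in polynomial time, as a 3CNF formula with $t\log^{O(1)}t$ clauses whose satisfying assignments yield accepted witnesses \citep{GS89,C88}. Our formulas thus have $N=s^{1+O(\delta)}$ clauses. Choose $\delta$ so small that $N^{1-\gamma}\le s^{1-\delta}$.

For every list and threshold, we search for an accepted witness using the assumed 3SAT algorithm and self-reduction. Repetition makes the total error probability of these calls at most $0.01$. We return the policy of a witness with the smallest threshold, adding the commodities that were set aside. The total time is $2^{\tilde O(s^{1-\delta})}\cdot|\cI|^{O(1)}$, and the cost is $\opt+O(s^{-2}\log s)$. Taking $s=\Theta(\eps^{-1/2}\log(1/\eps))$ proves Theorem~\ref{thm:converse}, with $\delta/3$ in place of $\delta$. \qed

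\section{Additional Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:label}}\label{sec:pf-label}

We use the near-linear PCP theorem of \citet{D07}, which builds on \citet{BS08}, together with the linear-size occurrence reduction of \citet{PY91}. They give constants $B\ge3$ and $\gamma_1>0$ and a polynomial-time map from $\varphi$ to a formula $\psi$ with the following properties.
\begin{itemize}
\item The formula $\psi$ has $N'$ clauses, where $N\le N'\le N\log^{O(1)}N$. (The lower bound is ensured by taking disjoint copies.)
\item Each clause has at most three literals, on distinct variables, and each variable occurs in between $1$ and $B$ clauses.
\item If $\varphi$ is satisfiable, so is $\psi$. Otherwise, every assignment violates at least $\gamma_1N'$ clauses of $\psi$.
\end{itemize}

Greedily color the variables with $2B+1$ colors so that variables sharing a clause get different colors. The labels are the pairs (color, truth value). A variable \emph{allows} the two labels of its color. For each of its literals, a clause allows the label formed by the color of the variable and the value that satisfies the literal.

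Let $G_0$ be the variable--clause incidence graph, with $B$ pinned leaves added for every vertex and every label it allows. This graph is bipartite, has maximum degree at most $3B+3$, and has $\Theta(N')$ edges.

Suppose that an unpinned vertex has a label it does not allow. Switching to an allowed label repairs $B$ leaf edges and cuts at most $B$ incidence edges. So some optimal labeling uses only allowed labels. In such a labeling, every unpinned vertex has exactly $B$ uncut leaf edges, and the variable labels define an assignment. A clause has at most one uncut incidence edge. It can be labeled to have one exactly when the assignment satisfies it.

If $\psi$ has $n'$ variables, the minimum cut therefore equals $c^*=|E_0|-B(n'+N')-N'$ plus the minimum number of violated clauses. \qed

\subsection{Proof of Lemma~\ref{lem:embed}}\label{sec:pf-embed}

\paragraph{The construction.} By the prime number theorem with its classical error term, the interval $[Q,(1+1/\ln Q)Q]$ contains $(1+o(1))Q/\ln^2Q$ primes. Let $q$ be the largest power of two not exceeding $Q/\ln^3Q$. From these primes, select $2m$ disjoint pools of size $q$, one for each side of $G_0$ and each position $i\in[m]$. Select $2\Delta$ further primes $\pi_1,\pi_1',\ldots,\pi_\Delta,\pi'_\Delta$, and let $\Pi=\pi_1\cdots\pi_\Delta$. Properly color the edges of the bipartite graph $G_0$ with $\Delta$ colors.

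Each $u\in V_0$ will receive a string $z_u\in[q]^m$. This string selects primes $p_{u,1},\ldots,p_{u,m}$ from the pools of the side of $u$. For $u\in V_0$, and for an edge $e=uv$ of color $\chi$ with $u$ on the left, define
\[ y_u=\Pi\cdot\prod_{i=1}^mp_{u,i},\qquad y_{(e,j)}=\Pi\cdot\frac{\pi'_\chi}{\pi_\chi}\cdot\prod_{i\le j}p_{v,i}\cdot\prod_{i>j}p_{u,i}. \]
Each of these integers is a product of $m+\Delta$ distinct primes, and lies in $[X,(1+o(1))X]$.

\paragraph{Property 1.} Every step along a subdivided edge exchanges one prime for another. Two nonadjacent vertices of a local pair on the same path differ by at least two exchanges. Inner vertices of two paths with a common endpoint also differ by at least two exchanges, since the paths have different colors. Property~1 thus holds for all choices of strings.

\paragraph{Random strings.} Let $t=4m+\Delta+2$. Identify $[q]^m$ with the field of order $q^m\ge n$. Let the strings be the values, at distinct points, of a uniformly random polynomial of degree less than $2t$. They are uniform and $2t$-wise independent. Each $y_v$ is then uniform on a set of $q^m$ integers, and any $t$ vertices with pairwise disjoint supports have independent values.

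For $c>0$ and an integer $Y\in[Q^m]$, define
\[ \cN(c,Y)=\big\{v:\ |y_v-ca/b|\le\tfrac14\text{ for some }a,b\in\bbN\text{ with }ab\le Y\big\}. \]
There are at most $Y(1+\ln Y)$ pairs $(a,b)$, and each is compatible with at most one integer $y_v$. Therefore,
\begin{equation}\label{eq:prob}
\Pr[v\in\cN(c,Y)]\le Y(1+\ln Y)\,q^{-m}\le YQ^{1-m}.
\end{equation}

\paragraph{Property 2.} For a nonlocal pair, $y_u$ and $y_v$ are independent. By \eqref{eq:prob}, the expected number of ordered nonlocal pairs with $v\in\cN(y_u,Z)$ is at most $n^2ZQ^{1-m}\le nQ^{1-d}\le n/Q^3$. With probability at least $1-1/Q$, there are at most $n/Q^2$ such pairs. We call this condition the \emph{first test}.

In a close family, $|T_v-y_v|\le2Q^{-5}$ for all $v$, and all ratios $T_v/T_u$ are at most $2$. Hence $h(T_v/T_u)\le Z$ implies $v\in\cN(y_u,Z)$, and the first test implies property~2.

\paragraph{Property 3.} Partition $V$ into the class $V_0$ and, for every color $\chi$ and index $j$, the class of vertices $(e,j)$ with $e$ of color $\chi$. There are $O(1)$ classes, and supports within a class are pairwise disjoint.

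Fix $c$, $Y$ and a class, and let $S$ be the number of its vertices in $\cN(c,Y)$. By \eqref{eq:prob}, $\mathbb E[S]\le nYQ^{1-m}\le Y/(ZQ)$. By $t$-wise independence, $\mathbb E\binom St\le(Y/(ZQ))^t/t!$. If $S\ge t+Y/Z$, then $\binom St\ge(Y/Z)^t/t!$. Markov's inequality gives $\Pr[S\ge t+Y/Z]\le Q^{-t}$.

The \emph{second test} requires $S<t+Y/Z$ for every class, every $Y\in[Q^m]$, and every positive multiple $c\le3XQ^m$ of $Q^{-m-1}$. These are $O(Q^{4m+\Delta+1})$ conditions, so the test fails with probability $O(1/Q)$.

Suppose that it passes, and consider a close family and arbitrary $c$ and $Y$. We may assume that $Y$ is an integer. If $Y>Q^m$, then $n\le Y/Z$ and there is nothing to prove. Otherwise, any $v$ with $h(T_v/c)\le Y$ has $T_v=ca/b$ with $ab\le Y$, which forces $c\le2XQ^m$. Round $c$ up to a multiple $c'$ of $Q^{-m-1}$. Then $|y_v-c'a/b|\le2Q^{-5}+Q^{-1}\le\frac14$, so $v\in\cN(c',Y)$. Summing over the classes gives property~3.

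\paragraph{Derandomization.} Both tests can be checked in time $Q^{O(1)}=n^{O(1)}$, and there are $q^{2tm}=n^{O(1)}$ polynomials. We try them all and keep one that passes both tests. \qed

\subsection{Proof of Lemma~\ref{lem:group}}\label{sec:pf-group}

Let $t_i$ be the smallest minimizer of $C_i$ over $\bbN R^*$. For $t<t'$,
\begin{equation}\label{eq:compare}
C_i(t)-C_i(t')=H_i(t'-t)\Big(\frac{\tau_i^2}{tt'}-1\Big),
\end{equation}
so $t_i$ is nondecreasing in $\tau_i$. If $\tau_i\le\min R^*$, then $t_i=\min R^*$. Otherwise, $\tau_i$ lies between two consecutive multiples of $\min R^*$, and $t_i\in[\tau_i/2,2\tau_i]$. In particular, $t_i\in[1,2s^3]$ and $t_i\ge\tau_i/2$ for every remaining commodity. By Lemma~\ref{lem:sparse}, $D(R^*)+\sum_iC_i(t_i)\le\opt'+O(1/s^2)$, where the sum is over the remaining commodities.

\paragraph{The groups.} The commodities with $\tau_i\le1$ all have $t_i=\min R^*$, and form one group at no loss. For the others, compute rationals $w_i\in[\sqrt{K_iH_i},2\sqrt{K_iH_i}]$, so that $\sum_iw_i\le\opt\le1$. Sort these commodities by $\tau_i$ and split them greedily into consecutive groups. We require that the values $\tau_i$ in a group have ratio at most $1+1/s$, and that each group is a singleton or has total weight at most $1/s$. This produces $O(s\log s)$ groups.

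\paragraph{The loss.} Give each group the interval $t_f$ of its first member $f$, and consider a member $i$ with $t_i>t_f$. By \eqref{eq:compare}, $\tau_f^2\le t_ft_i\le\tau_i^2$. Also, $t_i/t_f\le4(1+1/s)$. Using $H_i\le w_i/\tau_i$, we get
\[ C_i(t_f)-C_i(t_i)\le w_i\cdot\frac{t_i-t_f}{\sqrt{t_ft_i}}\cdot\frac3s=O\Big(\frac{w_i}s\ln\frac{t_i}{t_f}\Big). \]
A group with last member $g$ therefore loses $O(s^{-2}\ln(t_g/t_f))$. By monotonicity, these logarithms sum to at most $\ln(2s^3)$ over all groups. The total loss is $O(s^{-2}\log s)$. \qed

\section{Concluding Remarks}

\paragraph{Lower-order terms?} Theorems~\ref{thm:alg} and~\ref{thm:lower} match in the power of $1/\eps$, but they leave a factor of $\eps^{-o(1)}$ in the exponent of the running time. We do not know whether time $2^{O(1/\sqrt\eps)}\cdot|\cI|^{O(1)}$ is attainable.

\paragraph{A stronger converse?} Theorem~\ref{thm:converse} is proved for the variable-base model only, and it uses randomness to estimate the density of joint orders. It would be interesting to remove both restrictions. A further question is quantitative. If the best running time for 3SAT is $2^{N^{\alpha+o(1)}}$, the reduction in Section~\ref{sec:lower} shows that the exponent of $1/\eps$ is at least $\alpha/2$. Theorem~\ref{thm:alg} shows that this is exact when $\alpha=1$, and we leave open whether it is exact for smaller $\alpha$.

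\end{document}
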